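\documentclass[11pt,aps,amssymb,nofootinbib,amsmath]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\def\eq#1{Eq.~(\ref{#1})}
\def\pom{{I\!\!P}}

\begin{document}

\title{Triple Pomeron calculus for soft interactions:
inclusive production to all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\pacs{13.85.-t, 13.85.Hd, 11.55.-m, 11.55.Bq}

\begin{abstract}
We calculate the single inclusive cross section in the zero slope triple
Pomeron calculus, keeping all diagrams. We prove that the exact
Pomeron-hadron vertex lies between $e^{-\gamma\theta}w$ and $w$, where $w$ is
an explicit single integral, $\gamma$ is the loop parameter and
$\theta<\Delta_\pom y$. This holds at every coupling, rapidity and impact
parameter, and the coefficient in the exponent is optimal. We then construct
all corrections to $w$, with a remainder bound at each order, and give the
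first correction in closed form. The known sum of large Pomeron loops is a
limit of the leading term. For $\Delta_\pom=0.35$ and $\gamma=0.025$ the
leading term alone fixes the central cross section of the model at 13 TeV to
within 5\%. We also prove that the AGK cuts of the theory define non-negative
joint probabilities for the numbers of cut Pomerons at any set of rapidities.
\end{abstract}
\maketitle

In this paper we return to the single inclusive cross section which Gotsman,
Levin and Maor \cite{GLM} calculated in the GLMM model \cite{GLMM}. We have
two aims. First, we replace their partial sum of enhanced and semi-enhanced
diagrams by the sum of all diagrams, evaluated with a proven error. Second, we
show that this cross section is the mean of a true probability distribution
of cut Pomerons, at any energy and coupling.

We keep the two channel Good-Walker structure of Ref.~\cite{GLM}, and the two
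assumptions made there:
\newline
1) The Pomeron has intercept $1+\Delta$ with $\Delta\equiv\Delta_\pom>0$, and
no slope. Loops are those of the theory in zero transverse dimensions, and the
impact parameter $b$ enters through the eikonal couplings to the hadrons.
\newline
2) Pomerons interact through the triple vertex $G_{3\pom}$ alone, so that each
loop carries a factor $\gamma=G^2_{3\pom}/\Delta^2$.

This theory is equivalent to an It\^o equation for the Pomeron field
$u\geq0$ in the variable $\tau=\Delta\,y$ (see Ref.~\cite{BMMSX}),
\beq\label{SDE}
du=u(1-u)\,d\tau+\sqrt{2\gamma u}\;dW ,\qquad\mbox{with generator}\quad
L=u(1-u)\,\partial_u+\gamma\,u\,\partial_u^2 .
\eeq
The sum of all diagrams which join a source of strength $u$ to one Pomeron is
the mean value $v(\tau,u)=\E_u\,u_\tau$, where the subscript on $\E$ gives the
initial value. The AGK rules \cite{AGK}, applied to the Mueller diagrams
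\cite{MU}, give the Pomeron part of the inclusive cross section as
\beq\label{INC}
\frac{d\sigma}{dy}=a_{\pom\pom}\,V(Y/2-y)\,V(Y/2+y),\qquad
V(y)=\int d^2b\,\left[\alpha^2\,v(\Delta y,\gamma\kappa_1)
+\beta^2\,v(\Delta y,\gamma\kappa_2)\right].
\eeq
Here $\alpha^2$ and $\beta^2$ are the Good-Walker weights, and
$\kappa_i=g_iS_i(b)$ are the couplings of Ref.~\cite{GLM}. The problem is to
find $v$.

The existing formulae can be written in terms of one function,
\beq\label{PSI}
\Psi(x,C)=\frac1x\int_0^\infty dt\,e^{-t}
\left[1-\exp\left(-\frac{x\,t}{1+C\,t}\right)\right].
\eeq
With $T=\gamma e^{\tau}$, Ref.~\cite{GLM} uses $v\approx\kappa G/(1+\kappa G)$,
which is the fan sum \cite{SCH} built on the enhanced Green function
$G=T\,\Psi(0,T)$. The closest result to ours is that of Ref.~\cite{GLM13},
where the same authors summed the leading powers of $\kappa T$ and $T$ in the
Mueller-Patel-Salam-Iancu (MPSI) approximation \cite{MPSI,LP}. They found
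$v\approx\kappa T\,\Psi(\kappa T,T)$, and the function $\Psi$ is theirs. The
corresponding limit $\gamma\to0$ at fixed $\kappa$ and $T$ is also known in
probability theory \cite{BCHK}. Beyond this limit, the theory has been solved
at asymptotic energies \cite{AAJ,BMMSX} and numerically \cite{NUM}. Subleading
loops have been studied in a reaction-diffusion model \cite{SX}, and
multiplicity distributions in other solvable models \cite{UTM}. We know of no
analytic expression for $v$ with a proven error at finite $\gamma$, and of no
expansion around the MPSI result with a controlled remainder.

To state our results we introduce
\beq\label{DEF}
B=e^\tau-1,\qquad D=e^\tau-1-\tau,\qquad \chi=\frac DB<1,\qquad
\theta(\tau)=\int_0^\tau\chi(\sigma)\,d\sigma<\tau ,
\eeq
and
\beq\label{W}
w(\tau,u)=u\,e^{\tau}\,\Psi(x,C),\qquad x=uB,\qquad C=\gamma D .
\eeq
Our first result is that, for all $\gamma>0$, $\tau>0$ and $u\geq0$,
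\beq\label{R1}
e^{-\gamma\theta(\tau)}\,w(\tau,u)\;\leq\;v(\tau,u)\;\leq\;w(\tau,u).
\eeq
The coefficient of $\gamma\theta$ cannot be reduced. Since the exponent does
not depend on $u$, the bound survives the integration over $b$ and the
Good-Walker average. If $d\sigma_w/dy$ denotes \eq{INC} with $w$ in place of
$v$, then
\beq\label{R1S}
e^{-\gamma(\theta_++\theta_-)}\,\frac{d\sigma_w}{dy}\;\leq\;\frac{d\sigma}{dy}
\;\leq\;\frac{d\sigma_w}{dy},\qquad
\theta_\pm=\theta\big(\Delta\,(Y/2\pm y)\big).
\eeq

Our second result gives the corrections to $w$. Let $m=x\partial_x$ and
$j=C\partial_C$. There are polynomials $P_k(m,j;\tau)$ of degree at most $2k$
in $(m,j)$, independent of $\gamma$ and $u$, such that for every $K\geq1$ and
all $\gamma,\tau,u$,
\beq\label{R2}
\Big|\,v-u\,e^\tau\sum_{k=0}^{K-1}\gamma^k\,P_k(m,j;\tau)\,\Psi(x,C)\Big|
\;\leq\;12\,\big(155\,K\,\gamma\,\theta\big)^K\,w .
\eeq
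They are generated by \eq{REC} below. The first two are $P_0=1$ and
\beq\label{P1}
P_1=A_1\,m+A_2\,m(m-1)+A_3\,j+A_4\,mj+A_5\,j(j-1),
\eeq
where
\begin{align}
B\,A_1&=4(\tau-2)e^\tau+4\tau+8,\nonumber\\
B^2A_2&=(2\tau-\tfrac92)e^{2\tau}+(2\tau+6)e^\tau-\tau-\tfrac32,\nonumber\\
D\,A_3&=4(\tau-3)e^\tau+2\tau^2+8\tau+12,\label{AI}\\
BD\,A_4&=4(\tau-3)e^{2\tau}+(\tau^2+10\tau+12)e^\tau-\tau^2-2\tau,\nonumber\\
D^2A_5&=(2\tau-7)e^{2\tau}+(\tau^2+8\tau+4)e^\tau-\tfrac13\tau^3-\tau^2+3 .
\nonumber
\end{align}
Every term of \eq{R2} contains all powers of $x$ and $C$, and neither needs to
be small. The expansion parameter is $\gamma\theta$, which grows only
logarithmically with energy. For small $\gamma\theta$ we may take $K$ to be
the integer part of $1/(422\,\gamma\theta)$. The error is then at most
$12\,e^{-K}w$, which is exponentially small in $1/(\gamma\theta)$.

We begin the derivation with two identities for $\Psi$. Put
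\beq
r=\frac1{1+Ct},\qquad z=x\,t\,r,\qquad U=t+z ,
\eeq
so that $dz=xr^2dt$, $zr\,dt=t\,dz$ and $1-r=Cz/x$. The function $e^{-z}$
satisfies $\partial_Ce^{-z}=x\,\partial_x^2e^{-z}$, and hence
\beq\label{ID1}
\partial_C\Psi=\partial_x(m+1)\Psi .
\eeq
Integrating \eq{PSI} by parts we have
$x\Psi=\int e^{-U}dz=x\int e^{-U}r^2dt$. We denote by $\langle\dots\rangle$
the average with the probability measure $e^{-U}dz/(x\Psi)$ on $0\leq z<x/C$.
Differentiation at fixed $t$ gives $m\Psi=-\int e^{-U}zr^2dt$ from the last
form, and $x(m+1)\Psi=\int e^{-U}z\,dt$ from \eq{PSI}. Their sum is
\beq\label{ID2}
\big[x(m+1)+m\big]\Psi=C\,J\,\Psi,\qquad
J=\frac1{x\Psi}\int e^{-U}z^2(1+r)\,dt=\langle 2z-z^2+zt\rangle .
\eeq
In the last step we used $zr\,dt=t\,dz$ in the term containing $r$. In the
other term we wrote $dt=dU-dz$ and integrated by parts.

The quantity $J$ can also be expressed through $m$ and $j$. One more
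differentiation at fixed $t$ gives $m(m+1)\Psi=\langle z^2-2z\rangle\Psi$.
Next, $x\,m\Psi=-\int z\,e^{-z-t}dz$ with $t=z/(x-Cz)$. A common rescaling of
$x$ and $C$ at fixed $z$ only rescales $t$, which gives
$m(m+j+1)\Psi=-\langle zt\rangle\Psi$. Therefore
\beq\label{ID3}
J\,\Psi=-m\,(2m+2+j)\,\Psi .
\eeq

The inequality behind \eq{R1} is
\beq\label{J01}
0\leq J\leq1 .
\eeq
The lower bound is evident from \eq{ID2}. For the upper bound we write
$J=\langle z(U+2)\rangle-2\langle z^2\rangle$. The function
$U(z)=z+z/(x-Cz)$, set to $+\infty$ for $z\geq x/C$, is convex and vanishes at
$z=0$. Define $h(z)$ by letting $e^{-h}$ be the probability of exceeding $z$.
Then $h$ is distributed as $e^{-h}dh$, and $\langle h^2\rangle=2$. Regarding
$z$ as a function of $h$, we have
\beq
z'(h)=\int_0^\infty d\tilde z\;e^{-[U(z+\tilde z)-U(z)]}
=x\Psi\,e^{-\lambda(h)},\qquad \lambda=h-U .
\eeq
By convexity the integral does not increase with $z$. Thus $\lambda'\geq0$,
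$\lambda(0)=0$, and $z(h)$ is concave, so that $hz'\leq z$. Since
$(2-h)e^{-h}=-(he^{-h})''$ and $z''=-\lambda'z'$, two integrations by parts
give
\beq
\langle z(2-h)\rangle=\int_0^\infty\!\!\lambda'\,hz'\,e^{-h}dh
\leq\int_0^\infty\!\!\lambda'\,z\,e^{-h}dh
\leq\int_0^\infty\!\!dh\,\lambda'(h)\int_h^\infty\!\!
z(\tilde h)\,e^{-\tilde h}d\tilde h=\langle z\lambda\rangle .
\eeq
It follows that
$\langle z(U+2)\rangle\leq2\langle zh\rangle
\leq2\langle z^2\rangle+\frac12\langle h^2\rangle=2\langle z^2\rangle+1$,
which is \eq{J01}.

We can now prove \eq{R1}. For any function $\psi(\tau,x)$ with $x=uB$, the
chain rule gives
\beq\label{M}
(\partial_\tau-L)\,\big(ue^\tau\psi\big)=ue^\tau\Big\{\partial_\tau
-\gamma B\,\partial_x(m+1)+\frac1B\big[x(m+1)+m\big]\Big\}\psi .
\eeq
Take $\psi=\Psi(x,C(\tau))$. As $dC/d\tau=\gamma B$, the first two terms cancel
by \eq{ID1}. This is the reason for the choice $C=\gamma D$. \eq{ID2} then
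leaves
\beq\label{RES}
(\partial_\tau-L)\,w=\gamma\,\chi\,J\,w .
\eeq
Let $f(\tau,u)$ be smooth for $\tau>0$, with $f(\tau,0)=0$, $f(0^+,u)=u$, and
$\partial_uf$ bounded on bounded intervals of $\tau$. It\^o's formula yields
\beq\label{DUH}
f(\tau,u)-v(\tau,u)=\int_0^\tau d\sigma\;
\E_u\big[(\partial_\sigma-L)f\big](\sigma,u_{\tau-\sigma}) ,
\eeq
where the stochastic integral has zero mean because
$\E_uu_\sigma\leq ue^\sigma$. Both $w$ and $e^{-\gamma\theta}w$ are admissible,
since $\Psi(0,0)=1$ and $0\leq\partial_uw\leq e^\tau$. For $f=w$ the integrand
is non-negative. For $f=e^{-\gamma\theta}w$ it is the mean of
$\gamma\chi(J-1)f\leq0$. This proves \eq{R1}. The same formula on a shorter
interval gives
\beq\label{SUP}
\E_u\,w(\sigma,u_{\tau-\sigma})\leq w(\tau,u),\qquad 0<\sigma\leq\tau .
\eeq

To derive \eq{R2} we insert $\psi=P(m,j;\tau)\Psi$ in \eq{M}, with $P$ a
polynomial. The derivative with respect to $\tau$ gives
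$(\dot P+jP/\chi)\Psi$, where the dot acts on the coefficients of $P$. We move
$\partial_x$, $x$ and $C$ through $P$, which shifts its arguments, and use
Eqs.~(\ref{ID1})--(\ref{ID3}):
\begin{align}
\gamma B\,\partial_x(m+1)\,P(m,j)\,\Psi&=\frac j\chi\,P(m+1,j-1)\,\Psi,
\nonumber\\
x(m+1)\,P(m,j)\,\Psi&=-m\,P(m-1,j)\,\Psi-C\,m(2m+2+j)\,P(m-1,j+1)\,\Psi .
\end{align}
Hence the equation closes on polynomials,
\beq\label{CLO}
(\partial_\tau-L)\big(ue^\tau P\Psi\big)
=ue^\tau\big(\dot P-{\cal G}P-\gamma\chi\,{\cal V}P\big)\Psi ,
\eeq
where
\begin{align}
{\cal G}P&=\frac j\chi\,\big[P(m+1,j-1)-P(m,j)\big]
+\frac mB\,\big[P(m-1,j)-P(m,j)\big],\nonumber\\
{\cal V}P&=m\,(2m+2+j)\,P(m-1,j+1).
\end{align}
The operator ${\cal G}$ does not raise the degree, and ${\cal V}$ raises it by
two. Let ${\cal U}(\tau,\sigma)$ be the propagator of the finite linear system
$\dot P={\cal G}P$. We define
\beq\label{REC}
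P_0=1,\qquad P_k(\tau)=\int_0^\tau d\sigma\,\chi(\sigma)\,
{\cal U}(\tau,\sigma)\,{\cal V}P_{k-1}(\sigma).
\eeq
For $P=\sum_{k<K}\gamma^kP_k$, all terms on the right of \eq{CLO} cancel except
$-ue^\tau\gamma^K\chi\,({\cal V}P_{K-1})\Psi$.

We estimate this term by Cauchy's inequality on shrinking discs, a device
familiar from the Cauchy-Kovalevskaya theorem \cite{OVS}. For $g(X,Z)$
analytic near $(1,1)$, put $(P,g)=P(X\partial_X,Z\partial_Z)\,g|_{X=Z=1}$. Let
$\|P\|_\rho$ be the supremum of $|(P,g)|$ over analytic $g$ with $|g|\leq1$ on
the bidisc $|X-1|,|Z-1|\leq\rho$. In particular $\|1\|_\rho=1$ for
$\rho\geq0$. Acting on monomials in $X$ and $Z$, one finds the transposed
operators
\beq
{\cal G}^*=\frac{1-X}B\,\partial_X+\frac{X-Z}\chi\,\partial_Z,\qquad
{\cal V}^*=2XZ\,\partial_X^2+4Z\,\partial_X+Z^2\,\partial_X\partial_Z .
\eeq
The transpose of ${\cal U}$ is therefore composition with the flow
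$\dot X=(1-X)/B$, $\dot Z=(X-Z)/\chi$. This flow moves $X$ towards $1$ and $Z$
towards $X$, so it maps each bidisc into itself. For $\rho+\delta\leq\frac12$
we have $|X|,|Z|\leq\frac32$, and the three terms of ${\cal V}^*$ are bounded
by $9/\delta^2$, $6/\delta$ and $9/(4\delta^2)$. Thus
\beq
\|{\cal U}P\|_\rho\leq\|P\|_\rho,\qquad
\|{\cal V}P\|_{\rho+\delta}\leq\frac{57}{4\delta^2}\,\|P\|_\rho .
\eeq
With $\delta=1/(2K)$, induction in \eq{REC} shows that the integrals converge,
and that for $k\leq K$
\beq\label{NORM}
\|P_k\|_{k\delta}\leq\frac{(57K^2\theta)^k}{k!},\qquad
\|{\cal V}P_{K-1}\|_{1/2}\leq\frac{(57K^2)^K\,\theta^{K-1}}{(K-1)!}.
\eeq

It remains to bound $g=\Psi(xX,CZ)$, for which $(P,g)=P\Psi$. On the bidisc
$\rho=\frac12$ the variable $\hat z=xXt/(1+CZt)$ satisfies $|\hat z|\leq3z$ and
$|\arg\hat z|\leq\pi/3$. Consequently
\beq
|1-e^{-\hat z}|\leq\frac{|\hat z|}{{\rm Re}\,\hat z}\,
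\big(1-e^{-{\rm Re}\,\hat z}\big)\leq2\,(1-e^{-3z})\leq6\,(1-e^{-z}).
\eeq
As $|X|\geq\frac12$, \eq{PSI} gives $|g|\leq12\,\Psi(x,C)$, and so
$|P\Psi|\leq12\,\|P\|_{1/2}\Psi$ for every polynomial $P$. Together with
\eq{NORM}, this shows that the truncated sum is admissible in \eq{DUH}. Using
\eq{SUP}, we find that it differs from $v$ by at most
\beq
12\,(57K^2\gamma)^K\,w\int_0^\tau\frac{\chi\,\theta^{K-1}}{(K-1)!}\,d\sigma
=12\,\frac{(57K^2\gamma\theta)^K}{K!}\,w .
\eeq
Since $K!\geq(K/e)^K$ and $57e<155$, \eq{R2} follows.

For $k=1$ the source in \eq{REC} is ${\cal V}1=4m+2m(m-1)+mj$. The coefficients
in \eq{P1} then obey
\begin{gather}
\dot A_1+\frac{A_1}B=4\chi,\qquad \dot A_2+\frac{2A_2}B=2\chi,\qquad
\dot A_3+\frac{A_3-A_1}\chi=0,\nonumber\\
\dot A_4+\frac{A_4}B+\frac{A_4-2A_2}\chi=\chi,\qquad
\dot A_5+\frac{2A_5-A_4}\chi=0,
\end{gather}
with $A_i(0)=0$. Using $1/B=d\ln(Be^{-\tau})/d\tau$ and $1/\chi=d\ln D/d\tau$,
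we integrate these in turn and obtain \eq{AI}. To see that \eq{R1} is optimal,
let $\gamma\to0$ at fixed $\tau$ and $x=1$. Since $\Psi(x,0)=1/(1+x)$, \eq{R2}
gives $v/w=1-\gamma(A_1-A_2)/2+O(\gamma^2)$, and $(A_1-A_2)/(2\theta)\to1$ at
large $\tau$.

The parton version of the model \cite{GLMM,BMMSX} contains a four Pomeron
vertex, which adds $-\gamma u^2\partial_u^2$ to $L$. For $0\leq u\leq1$ the
same $w$ describes it. The right side of \eq{RES} becomes
$\gamma(\chi J-J_0)w$, where $J_0=\langle2z-z^2\rangle$ is the integral in
\eq{ID2} without the factor $1+r$. As $J/2\leq J_0\leq J\leq1$, we have
$\chi-1\leq\chi J-J_0\leq\chi/2$. Since $\tau-\theta<\pi^2/6$, \eq{DUH} places
the vertex of this version between $e^{-\gamma\theta/2}w$ and
$e^{\pi^2\gamma/6}w$.

We now turn to our second aim. The AGK cuts of all diagrams are generated by
cut Reggeon field theory \cite{CUT}, whose couplings are chosen to satisfy
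unitarity order by order. It has fields $u_\pm$ for the Pomerons on the two
sides of the cut, and a field $2c$ for the cut Pomeron. Cardy \cite{CAR} wrote
it as a system of Langevin equations (his $\phi_c$ is our $-2c$). In our
normalization their generator is ${\cal L}={\cal D}+{\cal N}$, with
\begin{align}
{\cal D}&=u_+(1-u_+)\partial_++u_-(1-u_-)\partial_-
+\big[c+u_+u_--2c(u_++u_-)+2c^2\big]\partial_c,\nonumber\\
{\cal N}&=\gamma\big[(u_+-c)\,\partial_+^2+(u_--c)\,\partial_-^2
+c\,(\partial_++\partial_-+\partial_c)^2\big].
\end{align}
As he notes, the noise covariance is not positive for all values of the
fields. It is non-negative, however, on the region
$\Omega=\{0\leq c\leq\min(u_+,u_-)\}$, which the evolution does not leave.
Indeed, the variables $\xi_1=u_+-c$, $\xi_2=u_--c$, $\xi_3=c$ obey
\beq\label{XI}
d\xi_1=\big[\xi_1(1-\xi_1-\xi_2-\xi_3)+\xi_2\xi_3\big]d\tau
+\sqrt{2\gamma\xi_1}\;dW_1\qquad\mbox{and cyclically},
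\eeq
with independent noises. The drift of $\xi_i$ is non-negative at $\xi_i=0$,
and that of $\sum\xi_i$ is at most $\sum\xi_i$. The drift is locally Lipschitz
and the noise is diagonal and of square root type, so the Yamada-Watanabe
theorem \cite{YW} gives a unique non-negative solution for all $\tau$. Its
semigroup preserves bounded continuous functions. Adding the equations in
pairs, we see that each of $u_+$, $u_-$ and $u_0=u_++u_--2c$ obeys \eq{SDE},
as in Ref.~\cite{CAR}.

Let $n_i$ be the number of cut Pomerons which cross $\tau_i$, where
$0<\tau_1<\dots<\tau_k<\Lambda=\Delta Y$. Giving each of them a weight
$\zeta_i\in[0,1]$ amounts to the replacement $c\to\zeta_ic$ at $\tau_i$, which
preserves $\Omega$. For eikonal sources $u$ and $\bar u$ we start from
$u_+=u_-=c=u$, and the generating function is
\beq\label{Z}
{\cal Z}(\zeta_1,\dots,\zeta_k)=\E\,\exp\big[-\bar u\,u_0(\Lambda)/\gamma\big].
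\eeq
Our third result is that, for all values of the parameters,
\beq\label{R3}
{\cal Z}=\sum_{n_1,\dots,n_k\geq0}p(n_1,\dots,n_k)\,
\zeta_1^{n_1}\cdots\zeta_k^{n_k},\qquad p\geq0,\qquad\sum p=1 .
\eeq

To prove it, we say that a function $f$ on $\Omega$ is of positive type if
$f=\sum_nc^nH_n(u_+,u_-)$ for $u_\pm>0$, with each $H_n$ a symmetric positive
semidefinite kernel. This expresses that each cut is an amplitude times its
conjugate. Sums and products keep this property, the latter by Schur's product
theorem. So do pointwise limits which are continuous in $c$. Indeed,
$u^nH_n(u,u)\leq f(u,u,u)$ bounds the coefficients, so that on any finite set
of points they converge along a subsequence. The limiting series represents
the limit for $c<\min(u_+,u_-)$, and at the end point by continuity. We claim
that $e^{\epsilon{\cal D}}$ and $e^{\epsilon{\cal N}}$ preserve the bounded
continuous functions of positive type.

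Under $e^{\epsilon{\cal D}}$ each of $u_+$, $u_-$ and $u_0$ is mapped by the fan
sum
\beq
\varphi(u)=\frac{e^\epsilon u}{1+Bu}=\int_0^\infty(1-e^{-tu})\,d\nu,\qquad
d\nu=\frac{e^{\epsilon}}{B^2}\,e^{-t/B}dt,\qquad B=e^\epsilon-1 .
\eeq
Hence $c$ is mapped to $c'=\frac12[\varphi(u_+)+\varphi(u_-)-\varphi(u_0)]$,
that is
\beq
c'=\frac12\int d\nu\,\Big[(1-e^{-tu_+})(1-e^{-tu_-})
+e^{-tu_+}e^{-tu_-}\,(e^{2tc}-1)\Big].
\eeq
This function is of positive type, and therefore so is
$e^{\epsilon{\cal D}}f=\sum_nc'^{\,n}H_n(\varphi(u_+),\varphi(u_-))$.

Under $e^{\epsilon{\cal N}}$ the $\xi_i$ evolve independently, with
$\E\,e^{-t\xi(\epsilon)}=\exp[-\xi t/(1+\gamma\epsilon t)]$. Thus
$\xi(\epsilon)$ is a Poisson sum of jumps $\omega>0$ with intensity
$\xi\,d\mu$, where
$d\mu=(\gamma\epsilon)^{-2}e^{-\omega/\gamma\epsilon}d\omega$. Let $S_\pm$ shift
$u_\pm$ by $\omega$, and let $S$ shift $u_+$, $u_-$ and $c$ together by
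$\omega$. These are commuting bounded operators on the bounded continuous
functions on $\Omega$. In terms of them
\beq\label{NOISE}
e^{\epsilon{\cal N}}f(u_+,u_-,c)=\sum_n\frac{c^n}{n!}\,
\big[e^{u_+Q_+}\,e^{u_-Q_-}M^nf\big](0,0,0),\qquad
Q_\pm=\int d\mu\,(S_\pm-1),
\eeq
where
\beq
M=\int d\mu\,(S-1)-Q_+-Q_-
=\int d\mu\,\big[(S_+-1)(S_--1)+(S-S_+S_-)\big].
\eeq
This is the rearrangement used in the Poisson chaos expansion \cite{LAP}. The
first term in $M$ applies the same difference to both arguments of $H_n$. The
second shifts both arguments, and replaces $c^n$ by $(c+\omega)^n-c^n$, which
has non-negative coefficients. So $M^nf$ is of positive type, and at $c=0$ it
is a positive semidefinite kernel, by continuity also where $u_+$ or $u_-$
vanishes. The coefficient of $c^n$ in \eq{NOISE} averages this kernel over its
two arguments with the same family of probability measures. It is therefore
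positive semidefinite, and the claim follows.

The two steps in alternation form a Markov chain on $\Omega$. The mean and
covariance of its increment, divided by $\epsilon$, tend locally uniformly to
those of \eq{XI}, and the fourth moments are $O(\epsilon^2)$. Under these
conditions a chain converges in law to the diffusion, when the latter is
unique \cite{EK}. Hence $e^{\tau{\cal L}}$ also preserves positive type.

Finally, put $\Pi_nf=c^nH_n$. The Cauchy-Schwarz inequality gives
$\sum_n|\Pi_nf|\leq\sup|f|$. Thus $f(u_+,u_-,\zeta c)$ is analytic and
uniformly bounded for $|\zeta|<1$, and its Taylor coefficients $\Pi_nf$ are
continuous on $\Omega$ by Vitali's theorem. The function
$f_0=e^{-\bar uu_+/\gamma}\,e^{-\bar uu_-/\gamma}\,e^{2\bar uc/\gamma}$ in
\eq{Z} is bounded and of positive type. Dominated convergence now gives the
series in \eq{R3}, with
\beq
p(n_1,\dots,n_k)=\big[e^{\tau_1{\cal L}}\,\Pi_{n_1}\,
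e^{(\tau_2-\tau_1){\cal L}}\cdots\Pi_{n_k}\,
e^{(\Lambda-\tau_k){\cal L}}f_0\big](u,u,u).
\eeq
This is a function of positive type evaluated at $u_+=u_-$, and so $p\geq0$.
If all $\zeta_i=1$, then $u_0$ stays zero and ${\cal Z}=1$. This completes the
proof of \eq{R3}.

The link with the inclusive cross section is provided by the self duality of
\eq{SDE}, $\E_u\,e^{-\bar uu_\tau/\gamma}=\E_{\bar u}\,e^{-u\bar u_\tau/\gamma}$
(Theorem 3 of Ref.~\cite{HW}). For $k=1$, $u_0$ jumps at $\tau$ from zero to
$2(1-\zeta)u_\tau$. Hence
${\cal Z}=\E\exp[-2(1-\zeta)\,u_\tau\bar u_{\Lambda-\tau}/\gamma]$, with two
independent fields. The mean number of cut Pomerons is
$(2/\gamma)\,v(\tau,u)\,v(\Lambda-\tau,\bar u)$. This is the AGK factorization
used in \eq{INC}, with $2/\gamma$ absorbed in $a_{\pom\pom}$.

Note that \eq{R3} concerns the final state. It holds even though the parton
number probabilities of the same theory need not be positive \cite{BMMSX}. Nor
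does it conflict with the sign changes found recently by Braun \cite{BRA}, who
counts all cut propagators in tree diagrams rather than those crossing a given
rapidity.

We now compare \eq{R1} with the earlier formulae. For $\gamma\to0$ at fixed
$\kappa$ and $T$ we have $\gamma\theta\to0$ and
$w\to\kappa T\,\Psi(\kappa T,T)$, which confirms the result of
Ref.~\cite{GLM13} in this limit. At large $T$ it tends to $1-e^{-\kappa}$,
while the vertex of Ref.~\cite{GLM} tends to $\kappa/(1+\kappa)$. At $\kappa=2$
these values are $0.86$ and $0.67$, so the error of the latter does not vanish
with $\gamma$. The MPSI formula has a different limitation. For $\gamma\to0$ at
fixed $u$ and $\tau$ it gives $ue^\tau/(1+ue^\tau)$, whereas $v$ and $w$ tend to
$ue^\tau/(1+uB)$. For a strong source its relative error approaches
$e^{-\tau}$. With $Y=\ln(s/1\,{\rm GeV}^2)$ and $\Delta=0.35$, this is 9\% in
each vertex at $y=0$ and $\sqrt s=900$ GeV.

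The width of our band follows from
$\theta=\tau-\pi^2/6+\sum_{k\geq1}e^{-k\tau}(\tau/k+1/k^2)$. By \eq{R1S}, the
estimate $e^{-\gamma\theta}d\sigma_w/dy$ at $y=0$ is correct up to a factor
$e^{\pm\gamma\theta}$. At $\sqrt s=13$ TeV the parameters of
Ref.~\cite{GLM13}, $\Delta=0.23$ and $\gamma=0.0045$, give $\theta=0.91$ and an
error below 0.5\%. The intercept $\Delta=0.35$ of Ref.~\cite{GLM}, with the
larger illustrative value $\gamma=0.025$, gives $\theta=1.83$ and an error
below 5\%. The constants in \eq{R2} have not been optimized, and at these
couplings \eq{R1} is the stronger guarantee.

These errors refer to the summation of diagrams within assumptions 1) and 2).
They do not cover a finite slope, energy conservation or secondary Reggeons.
The normalization to $\sigma_{in}$ and the passage to pseudorapidity can be
taken over from Ref.~\cite{GLM}. We have not refitted the data, and parameters
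determined with the earlier vertices should be refitted before \eq{W} is used
for predictions.

In summary, we have evaluated the single inclusive cross section of the zero
slope triple Pomeron calculus with all diagrams included. One integral gives
each vertex up to a factor between $e^{-\gamma\theta}$ and $1$. Derivatives of
the same integral give every higher order in $\gamma\theta$, with a remainder
bound which is uniform in the impact parameter. The underlying distribution of
cut Pomerons is non-negative and normalized at all energies. At LHC energies
and the couplings considered above, a discrepancy with data of more than about
5\% can therefore no longer be attributed to omitted Pomeron loops.

\end{document}
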